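\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\cD{{\mathcal D}} \def\cG{{\mathcal G}} \def\cH{{\mathcal H}}
\def\cK{{\mathcal K}} \def\cL{{\mathcal L}} \def\cN{{\mathcal N}}
\def\cR{{\mathcal R}} \def\sH{{\mathfrak H}} \def\dC{{\mathbb C}}
\def\bB{{\mathbf B}} \def\two{{\mathbf 2}} \def\three{{\mathbf 3}}
\def\ran{{\rm ran\,}} \def\tr{{\rm tr\,}} \def\Alg{{\rm Alg\,}}
\def\wh{\widehat} \def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Compressions and rank one density]
{Compressions of subspace lattices and the rank one density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
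The subspace lattices that have the rank one density property in every Hilbert space realization are determined. For the strong operator topology they are the completely distributive lattices with no sublattice $\two\times\two\times\two$, and for the ultraweak topology those with no sublattice $\two\times\three$. In particular, density fails for a Boolean subspace lattice with three atoms. For finite distributive lattices, approximation at a fixed number of points is described by indecomposable representations of partially ordered sets.
\end{abstract}
\maketitle

\section{Introduction}

\textit{Notations}. Hilbert spaces are complex and separable, and subspaces are closed. We write $\bB(H_1,H_2)$ for the bounded operators from $H_1$ to $H_2$, $P_L$ for the orthogonal projection onto $L$, $\bigvee$ for the closed linear span, and $A^{-1}\{L\}$ for a preimage. The chains with two and three elements are $\two$ and $\three$. A sequence of numbers, vectors or operators is called \textit{negligible} if the norm of its $n$-th term is $O(\theta^n)$ for every $\theta>0$.
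\vskip 0.3cm

A \textit{subspace lattice} in $\cH$ is a family $\cL$ of subspaces which contains $\{0\}$ and $\cH$ and is closed under arbitrary intersections and closed spans. A \textit{realization} of a lattice is a subspace lattice order isomorphic to it. Let $\Alg\cL$ be the algebra of bounded operators that leave every member of $\cL$ invariant, and let $\cR(\cL)$ be the linear span of its rank one operators. We say that $\cL$ has
\begin{itemize}
\item \textit{strong} (\textit{ultraweak}) \textit{density} if $\cR(\cL)$ is dense in $\Alg\cL$ in the strong (ultraweak) operator topology;
\item \textit{$k$-point density} if for all $x_1,\dots,x_k\in\cH$ and $\delta>0$ there is $R\in\cR(\cL)$ with $\|Rx_i-x_i\|<\delta$ for $i=1,\dots,k$.
\end{itemize}
The rank one density problem asks which lattices have these properties.

Nests have ultraweak density by a theorem of Erdos \cite{Erdos}, \cite[Chapter 3]{Dav}. Longstaff \cite{Lon75,Lon76} showed that strong density forces $\cL$ to be completely distributive. By Lambrou \cite{Lam}, complete distributivity is equivalent to $1$-point density. It suffices for density when the projections $P_L$ commute (Laurie and Longstaff \cite{LL}).

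Less is known without commutativity; see \cite{Lon89} for this circle of problems. Argyros, Lambrou and Longstaff \cite{ALL} proved strong density for all Boolean subspace lattices with \textit{two} atoms, and these lattices also have ultraweak density \cite{Pap,KLP}. An example of Larson and Wogen \cite{LW} (see the addendum to \cite{ALL}) gives an atomic Boolean subspace lattice with \textit{infinitely many} atoms and without strong density. This example and its relatives were analysed in \cite{AS,KLP,Pysh}. As far as we know, the case of finitely many atoms has remained open, even for three atoms.

We settle this case and find all lattices for which density is a consequence of the order structure. We prove the following.
\begin{enumerate}
\item All realizations of a subspace lattice $\cL$ have strong density if and only if $\cL$ is completely distributive and has no sublattice isomorphic to $\two^3=\two\times\two\times\two$ (Theorem \ref{strong}).
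\item All realizations of $\cL$ have ultraweak density if and only if $\cL$ is completely distributive and has no sublattice isomorphic to $\two\times\three$ (Theorem \ref{ultra}).
\item A finite distributive lattice has a realization with $k$-point density and without $(k+1)$-point density if and only if its ordered set of join-irreducible elements has an indecomposable representation of dimension $k+1$ (Theorem \ref{kpoint}).
\end{enumerate}
In particular, the two-atom theorem of \cite{ALL} is sharp. Strong density does not imply ultraweak density, even for a lattice with six elements. For Boolean lattices with four atoms the $k$-point density properties are all different.

Our construction has a parallel in Arlinski\u{\i}'s work \cite{Arl} on compressions of unbounded operators. By Stenger's lemma \cite{Sten}, selfadjointness survives compression to a subspace of finite codimension. It is shown in \cite[Theorems 6.2, 6.4, 8.4]{Arl} that in infinite codimension the compression can instead be prescribed. There the Cayley transform of the compression is a Schur complement with pivot $I-Y$. A vector belongs to its domain exactly when its coupling to the exit space lies in $\ran(I-Y)$, and $Y$ is chosen so that only the desired vectors pass this test.

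We prove a similar statement for a lattice. Theorem \ref{compr} prescribes the subspaces $L\cap\cK$ and $P_\cK L$ for a finite-dimensional $\cK$ with infinite-dimensional exit space $\cH\ominus\cK$. They are chosen so that $P_\cK$ itself separates the identity from $\cR(\cL)$. The part of $Y$ is played by a shift with operator weights (Remark \ref{shift}). Two devices are borrowed. The two-diagonal matrix with square zero in Section \ref{exit} is a block version of the one in \cite{LW}. The computation of a trace as a boundary term at infinity is taken from the analysis of that example in \cite{AS,KLP,Pysh}.

\section{Subspace lattices and representations of ordered sets}
\subsection{Annihilators}
For $L\in\cL$ set
\[
L_-:=\bigvee\{M\in\cL: L\not\subseteq M\}.
\]
We use two facts from \cite{Lon75}. A rank one operator $(\cdot,y)x$ belongs to $\Alg\cL$ if and only if $x\in L$ and $y\perp L_-$ for some $L\in\cL$. The lattice $\cL$ is completely distributive if and only if
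\begin{equation}\label{cd}
M=\bigvee\{L\in\cL: M\not\subseteq L_-\}\quad\forall M\in\cL.
\end{equation}
Order isomorphisms preserve the operation $L\mapsto L_-$ and condition \eqref{cd}.

\begin{definition}
An annihilator of $\cL$ is a trace class operator $T$ such that $TL\subseteq L_-$ for all $L\in\cL$; equivalently, $\tr(TR)=0$ for all $R\in\cR(\cL)$.
\end{definition}

The next statement is known (cf. \cite{Lam,KLP}).

\begin{proposition}\label{dual}
A subspace lattice $\cL$ has
\begin{enumerate}
\item $k$-point density iff all annihilators of rank at most $k$ have trace zero;
\item strong density iff all annihilators of finite rank have trace zero;
\item ultraweak density iff all annihilators have trace zero;
\item $1$-point density iff it is completely distributive.
\end{enumerate}
\end{proposition}
\begin{proof}
For $T=\sum_{i\le k}(\cdot,y_i)x_i$ one has $\tr(TR)=\sum_i(Rx_i,y_i)$. Thus (1) follows from the projection theorem in $\cH^k$. Since $\cR(\cL)$ is an ideal of $\Alg\cL$, it is dense exactly when its closure contains $I$. This gives (2) and, by the Hahn--Banach theorem, (3).

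(4) The right-hand side of \eqref{cd} is contained in $M$, and it contains $RM$ for every $R\in\cR(\cL)$. So $1$-point density implies \eqref{cd}. Conversely, assume \eqref{cd}, let $(\cdot,y)x$ be an annihilator, and let $M$ be the least member of $\cL$ containing $x$. If $M\not\subseteq L_-$, then $x\notin L_-$, and hence $y\perp L$. Therefore $y\perp M$ and $(x,y)=0$.
\end{proof}

We will split annihilators by means of the following observation. If $T$ is an annihilator of finite rank and $Q$ is a linear operator in $\ran T$, then
\begin{equation}\label{split}
Q(TL)\subseteq TL\;\;\forall L\in\cL\quad\Longrightarrow\quad QT\ \mbox{is an annihilator}.
\end{equation}

\subsection{Representations}
A \textit{representation} of a finite partially ordered set $J$ in a Hilbert space $\cK$ is a family of subspaces $(W_j)_{j\in J}$ with $W_i\subseteq W_j$ for $i\le j$. Its dimension is $\dim\cK$. Its \textit{endomorphisms} are the operators leaving every $W_j$ invariant. A non-zero finite-dimensional representation is \textit{indecomposable} if $0$ and $I$ are its only idempotent endomorphisms. In that case every endomorphism has a single eigenvalue, because its spectral idempotents are again endomorphisms.

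An indecomposable representation of dimension at least two satisfies
\begin{equation}\label{noline}
\bigcap_{j\in U}W_j\subseteq\sum_{j\notin U}W_j\quad\forall U\subseteq J,
\end{equation}
where the empty intersection is $\cK$ and the empty sum is $\{0\}$. Indeed, otherwise one can take $\xi$ in the left-hand side and $\eta$ orthogonal to the right-hand side with $(\xi,\eta)=1$. Then $(\cdot,\eta)\xi$ is an idempotent endomorphism of rank one.

Let $\cD$ be a finite distributive lattice. Denote its join-irreducible elements (the least element excluded) by $L_j$, $j\in J(\cD)$, where $i\le j$ means $L_i\le L_j$. By distributivity, there is a largest element $L_j^\flat\in\cD$ which is not above $L_j$. Note that $L_j\le L_i^\flat$ if and only if $i\not\le j$.

\begin{lemma}\label{vectors}
Let $\cD$ be a finite distributive sublattice of a subspace lattice $\cL_0$ in $\cG_0$. There are vectors $h_j,g_j\in\cG_0$, $j\in J(\cD)$, with $(h_j,g_j)=1$ and such that
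\begin{enumerate}
\item if $L\in\cL_0$, $g_i\not\perp L$ and $i\not\le j$, then $h_j\in L_-$;
\item if $L\in\cD$, then $h_j\in L\Longleftrightarrow L_j\subseteq L\Longleftrightarrow g_j\not\perp L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h_j\in L_j\setminus L_j^\flat$ and $g_j\perp L_j^\flat$ with $(h_j,g_j)=1$. In (1) we have $L\not\subseteq L_i^\flat$, so that $L_j\subseteq L_i^\flat\subseteq L_-$. Statement (2) holds because either $L_j\subseteq L$ or $L\subseteq L_j^\flat$.
\end{proof}

\section{Lattices with automatic density}

\begin{proposition}\label{posstrong}
A completely distributive subspace lattice $\cL$ with no sublattice isomorphic to $\two^3$ has strong density.
\end{proposition}
\begin{proof}
Let $T$ be an annihilator of finite rank. Then $T(L\vee M)=TL+TM$. Call a non-zero member of the family $\{TL:L\in\cL\}$ irreducible if it is not a sum of two smaller members. Every member is a sum of irreducible ones.

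Suppose that $TN_1,TN_2,TN_3$ are irreducible and pairwise incomparable. If $N_1\subseteq N_2\vee N_3$, then
\[
TN_1=T(N_1\cap N_2)+T(N_1\cap N_3),
\]
and both summands are smaller than $TN_1$, which is impossible. By symmetry, the subspaces
\[
M_1=N_2\vee N_3,\quad M_2=N_1\vee N_3,\quad M_3=N_1\vee N_2
\]
all differ from $M=N_1\vee N_2\vee N_3$, while any two of them span $M$. For $U\subseteq\{1,2,3\}$ put $M_U=M\cap\bigcap_{i\in U}M_i$. Then $M_U\cap M_V=M_{U\cup V}$ and, by distributivity, $M_U\vee M_V=M_{U\cap V}$. The $M_U$ are distinct, since $M_U\vee M_i\ne M$ exactly when $i\in U$. They form a copy of $\two^3$, contrary to the assumption.

So among any three irreducible members two are comparable. In particular, there are at most two of each dimension. By Dilworth's theorem they form a union of two chains. For two chains of subspaces of a finite-dimensional space there is a basis such that every member of either chain is spanned by a part of it. Choose such a basis of $\ran T$, and let $Q_1,\dots,Q_r$ be its coordinate projections. They leave every $TL$ invariant. By \eqref{split}, $T=\sum_iQ_iT$ is a sum of annihilators of rank one. Now Proposition \ref{dual} gives $\tr T=0$.
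\end{proof}

\begin{proposition}\label{posultra}
A distributive subspace lattice $\cL$ with no sublattice isomorphic to $\two\times\three$ has ultraweak density.
\end{proposition}
\begin{proof}
\textbf{Step 1.} \textit{The structure of $\cL$.}
If $M$ and $N$ are incomparable, then the interval $[M\cap N,M\vee N]$ is isomorphic to $[M\cap N,M]\times[M\cap N,N]$. Hence it has exactly four elements.

Let $N$ and $N'$ both be incomparable with $M$. We claim that $N=N'$. If $N\subseteq N'$, the preceding observation gives $M\cap N=M\cap N'$ and $M\vee N=M\vee N'$, so $N=N'$ by distributivity. This also proves the claim whenever $N\vee N'$ or $N\cap N'$ is incomparable with $M$. In the remaining case $N$ and $N'$ are incomparable and $N\cap N'\subseteq M\subseteq N\vee N'$. This case cannot occur, since each of the four elements of that interval is comparable with $N$ or with $N'$.

Consequently, if $M$ and $M'$ are incomparable, every other member of $\cL$ lies in $M\cap M'$ or contains $M\vee M'$. Thus $M_-=M'$ and $M'_-=M$. The members of $\cL$ comparable with all others form a complete nest $\cN$, and $M\cap M'$ and $M\vee M'$ belong to it.

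\textbf{Step 2.} \textit{Reduction to the atoms of $\cN$.}
Let $T$ be an annihilator of $\cL$. It leaves $\cN$ invariant, because $N_-\subseteq N$ for $N\in\cN$. Let $P_\alpha$ be the projections onto the atoms $N\ominus N'$, where $N'\subset N$ are consecutive members of $\cN$. Then $T-\sum_\alpha P_\alpha TP_\alpha$ is an annihilator of $\cN$. Nests have ultraweak density \cite{Erdos,Dav}, so $\tr T=\sum_\alpha\tr(P_\alpha TP_\alpha)$.

\textbf{Step 3.} \textit{One atom.}
Let $T_0$ be the compression of $T$ to an atom $N\ominus N'$. If no member of $\cL$ lies strictly between $N'$ and $N$, then $N_-=N'$ and $T_0=0$. Otherwise $N'=M\cap M'$ and $N=M\vee M'$ for an incomparable pair $M,M'$. This is the known two-atom case \cite{Pap,KLP}, for which we include a proof.

Let $P$ and $Q$ be the projections in $N\ominus N'$ onto $M\ominus N'$ and $M'\ominus N'$. Then $(I-Q)T_0P=(I-P)T_0Q=0$. The operator
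\[
G=(P-Q)^2=P(I-Q)+Q(I-P)
\]
is injective and commutes with $P$ and $Q$. For $\delta>0$,
\[
G(G+\delta I)^{-1}=P(G+\delta I)^{-1}(I-Q)+Q(G+\delta I)^{-1}(I-P),
\]
whence $\tr(T_0G(G+\delta I)^{-1})=0$. As $\delta\to0$, the contractions $G(G+\delta I)^{-1}$ tend strongly to $I$. Therefore $\tr T_0=0$.
\end{proof}

\section{Exit space realizations of a subspace lattice}\label{exit}

Let $\cL$ be a subspace lattice in $\cG$ and let $\cK$ be a Hilbert space.

\begin{definition}\label{coupling}
A coupling consists of operators $K\in\bB(\cG,\cG)$, $A_n\in\bB(\cK,\cG)$ and $B_n\in\bB(\cG,\cK)$, $n\ge1$, with the following properties, in which $Z:=B_1KA_1$:
\begin{enumerate}
\item[\rm(C1)] the ranks of $A_n$ and $B_n$ are finite and bounded in $n$;
\item[\rm(C2)] $KA_n=KA_1$ and $B_nK=B_1K$ for all $n$;
\item[\rm(C3)] $A_mB_nL\subseteq L_-$ for all $m,n$ and all $L\in\cL$;
\item[\rm(C4)] if $L\in\cL$ and $(\xi_n)$, $(\eta_n)$ are bounded sequences in $\cK$ such that $P_{L^\perp}A_n\xi_n$ and $P_LB_n^*\eta_n$ are negligible, then $(Z\xi_n,\eta_n)$ is negligible.
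\end{enumerate}
\end{definition}

Fix a coupling. Put $\eps_n=2^{-n^2}$ and
\[
C_n=(4^nA_nA_n^*+\eps_n^2I)^{1/2},\qquad D_n=(4^nB_n^*B_n+\eps_n^2I)^{1/2}.
\]
Let $\cH$ be the Hilbert space of sequences $x=(v_0,u_1,v_1,u_2,v_2,\dots)$ with entries in $\cG$ such that
\begin{equation}\label{norm}
\|x\|^2:=\|v_0\|^2+\sum_{n\ge1}\left(\|C_n^{-1}u_n\|^2+\|D_nv_n\|^2\right)<\infty.
\end{equation}
Let $\pi_n\in\bB(\cH,\cG)$ read off the entry $u_n$. Let $\iota_n\in\bB(\cG,\cH)$ put a vector in the place of $v_n$ and zeros elsewhere.

\begin{lemma}\label{factor}
There are contractions $\alpha_n\in\bB(\cH,\cK)$ and $\beta_n\in\bB(\cK,\cH)$, $n\ge1$, such that
\[
\|\pi_n-2^nA_n\alpha_n\|\le\eps_n,\qquad\|\iota_n-2^n\beta_nB_n\|\le\eps_n.
\]
\end{lemma}
\begin{proof}
Take $\alpha_n=2^nA_n^*C_n^{-2}\pi_n$ and $\beta_n=2^n\iota_nD_n^{-2}B_n^*$. The two differences are $\eps_n^2C_n^{-2}\pi_n$ and $\eps_n^2\iota_nD_n^{-2}$. All assertions follow because
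\[
C_n^{-1}\pi_n,\quad 2^nA_n^*C_n^{-1},\quad\eps_nC_n^{-1},\quad
\iota_nD_n^{-1},\quad 2^nD_n^{-1}B_n^*,\quad\eps_nD_n^{-1}
\]
are contractions.
\end{proof}

On the linear space of \textit{all} sequences define a map $\Sigma$ by
\begin{equation}\label{sigma}
u_n\mapsto u_n\;\;(n\ge1),\qquad v_n\mapsto v_n+K(u_{n+1}-u_n)\;\;(n\ge0),
\end{equation}
where $u_0:=0$. It is bijective, and its inverse is obtained by changing the sign of $K$. Let $E_n$ keep the entries $v_0,u_1,\dots,v_{n-1},u_n$ and replace the others by zeros. In $\cH$ the $E_n$ are orthogonal projections tending strongly to $I$. From \eqref{sigma} one gets
\begin{equation}\label{green}
\Sigma E_n\Sigma^{-1}x=E_nx-\iota_nK\pi_nx\quad\forall x\in\cH.
\end{equation}

With every $L\in\cL$ we associate two subspaces $L^{\min}\subseteq L^{\max}$ of $\cH$:
\[
\begin{array}{l}
L^{\min}:=\bigvee\{\Sigma x: x\ \mbox{is finitely supported, with entries in}\ L\},\\[2mm]
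L^{\max}:=\{x\in\cH:\ \mbox{all entries of}\ \Sigma^{-1}x\ \mbox{lie in}\ L\}.
\end{array}
\]
Observe that
\begin{equation}\label{inout}
\iota_nL\subseteq L^{\min},\qquad\pi_nL^{\max}\subseteq L.
\end{equation}
Finally, define $a:\cK\to\cH$ and $b:\cH\to\cK$ by
\[
a\xi=(KA_1\xi,A_1\xi,0,A_2\xi,0,\dots),\qquad bx=B_1v_0+\sum_{n\ge1}B_nv_n.
\]

\begin{theorem}\label{glue}
For every coupling the following statements hold.
\begin{enumerate}
\item $L^{\min}=L^{\max}=:\wh L$ for all $L\in\cL$, and $L\mapsto\wh L$ is an order isomorphism of $\cL$ onto a subspace lattice $\wh\cL$ in $\cH$.
\item The operators $a$ and $b$ are of trace class, $ba=Z$, and
\begin{equation}\label{ab}
a^{-1}\{\wh L\}=\bigcap_nA_n^{-1}\{L\},\qquad\overline{b\wh L}=\bigvee_nB_nL.
\end{equation}
\item The operator $ab$ is an annihilator of $\wh\cL$, and $\tr(ab)=\tr Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $x\in L^{\max}$ and $y\perp L^{\min}$. The left-hand side of \eqref{green} lies in $L^{\min}$. Therefore
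\begin{equation}\label{flux}
(E_nx,y)=(K\pi_nx,\iota_n^*y).
\end{equation}
Put $\xi_n=\alpha_nx$ and $\eta_n=\beta_n^*y$. These sequences are bounded, and by Lemma \ref{factor} the differences
\[
\pi_nx-2^nA_n\xi_n,\qquad\iota_n^*y-2^nB_n^*\eta_n
\]
are negligible. By \eqref{inout}, $\pi_nx\in L$ and $\iota_n^*y\perp L$. So (C4) applies, and $(Z\xi_n,\eta_n)$ is negligible. By (C2), the right-hand side of \eqref{flux} differs from $4^n(Z\xi_n,\eta_n)$ by a negligible sequence. Letting $n\to\infty$ we obtain $(x,y)=0$. Thus $L^{\min}=L^{\max}$.

The subspace $L^{\min}$ is the closed span of the images of $L$ under a fixed family of bounded operators, so $L\mapsto L^{\min}$ preserves arbitrary closed spans. Likewise $L^{\max}$ is an intersection of preimages of $L$, so $L\mapsto L^{\max}$ preserves arbitrary intersections. Moreover, $\{0\}^{\min}=\{0\}$ and $\cG^{\max}=\cH$. The map is injective, since $\iota_0f\in L^{\max}$ exactly when $f\in L$.

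(2) We have $\|C_n^{-1}A_n\|\le2^{-n}$ and $\|B_nD_n^{-1}\|\le2^{-n}$. By (C1), the series defining $a$ and $b$ converge in the trace norm. Clearly $ba=Z$. By (C2),
\[
\Sigma^{-1}a\xi=(0,A_1\xi,0,A_2\xi,0,\dots),
\]
which gives the first equality in \eqref{ab}. For finitely supported $x$,
\[
b\Sigma x=bx+B_1K\sum_{n\ge0}(u_{n+1}-u_n)=bx,
\]
which gives the second.

(3) From \eqref{ab} and (C3) it follows that $ab\,\wh L\subseteq\wh{L_-}=(\wh L)_-$. Also $\tr(ab)=\tr(ba)$.
\end{proof}

\begin{remark}\label{shift}
\rm Formula \eqref{sigma} couples the entries through $I-Y$, where $Y$ is the shift $(u_1,u_2,\dots)\mapsto(0,u_1,u_2,\dots)$. The only solution of $(I-Y)u=(f,0,0,\dots)$ is the constant sequence $f$. If $A_n=A$ for all $n$, this sequence has finite norm \eqref{norm} exactly when $f\in\ran A$. So the weights prescribe which vectors of the first summand lie in $\ran(I-Y)$. This resembles the range condition of \cite{Arl}, although here $Y$ need not be a contraction.
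\end{remark}

\section{Prescribed compressions and strong density}

\begin{theorem}\label{compr}
Let $\cD$ be a finite distributive sublattice of a subspace lattice $\cL_0$ in $\cG_0$. Let $(W_j)$ be a representation of $J=J(\cD)$ in a finite-dimensional space $\cK\ne\{0\}$. The following are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item condition \eqref{noline} holds;
\item there is a realization $L\mapsto\wh L$ of $\cL_0$ in a Hilbert space containing $\cK$ such that
\begin{equation}\label{prescr}
\wh L\cap\cK=\bigcap_{L_j\not\subseteq L}W_j,\qquad P_\cK\wh L=\sum_{L_j\subseteq L}W_j\qquad\forall L\in\cD.
\end{equation}
\end{enumerate}
Moreover, the realization in {\rm(ii)} can be chosen so that $P_\cK$ is an annihilator.
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i). Given $U\subseteq J$, let $L$ be the meet in $\cD$ of the elements $L_i^\flat$, $i\in U$. Then $L_j\not\subseteq L$ exactly when $j\ge i$ for some $i\in U$. Hence
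\[
\bigcap_{j\in U}W_j=\wh L\cap\cK\subseteq P_\cK\wh L\subseteq\sum_{j\notin U}W_j.
\]

(i)$\Rightarrow$(ii). Put $\cG=\bigoplus_{j\in J}(\cG_0\otimes\cK)$. The subspaces $\bigoplus_j(L\otimes\cK)$, $L\in\cL_0$, form a realization $\cL$ of $\cL_0$, and we keep the letter $L$ for them. With the vectors of Lemma \ref{vectors} define $A:\cK\to\cG$ and $B:\cG\to\cK$ by
\[
A\xi=(h_j\otimes P_{W_j^\perp}\xi)_{j\in J},\qquad B^*\eta=(g_j\otimes P_{W_j}\eta)_{j\in J}.
\]
Then for every $L$
\begin{equation}\label{AB}
A^{-1}\{L\}=\bigcap_{h_j\notin L}W_j,\qquad BL=\sum_{g_j\not\perp L}W_j.
\end{equation}
By \eqref{noline} with $U=J$ and $U=\emptyset$, the operator $A$ is injective and $B$ is surjective. So there is a bounded $K$ with $BKA=I$.

We show that $K$, $A_n:=A$ and $B_n:=B$ form a coupling, with $Z=I$. Conditions (C1) and (C2) are evident. Suppose $g_i\not\perp L$ and $\xi\in W_i$. The $j$-th component of $A\xi$ vanishes if $i\le j$, and otherwise $h_j\in L_-$ by Lemma \ref{vectors}(1). This proves (C3).

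For (C4), fix $L$ and let $U=\{j:h_j\notin L\}$. If $j\notin U$, then $P_Lg_j\ne0$, because $(h_j,g_j)=1$. We have
\[
\begin{array}{l}
\|P_{L^\perp}A\xi\|^2=\sum_j\|P_{L^\perp}h_j\|^2\,\|P_{W_j^\perp}\xi\|^2,\\[2mm]
\|P_LB^*\eta\|^2=\sum_j\|P_Lg_j\|^2\,\|P_{W_j}\eta\|^2.
\end{array}
\]
So under the hypothesis of (C4), $P_{W_j^\perp}\xi_n$ is negligible for $j\in U$, and $P_{W_j}\eta_n$ is negligible for $j\notin U$. Since $\dim\cK<\infty$, the distances from $\xi_n$ to $\bigcap_{j\in U}W_j$ and from $\eta_n$ to $(\sum_{j\notin U}W_j)^\perp$ are negligible. These two subspaces are orthogonal by \eqref{noline}. Hence $(\xi_n,\eta_n)$ is negligible.

Apply Theorem \ref{glue}. Since $ba=I$, the expression $(\|bx\|^2+\|x-abx\|^2)^{1/2}$ is an equivalent Hilbert norm in $\cH$. In this norm $a$ is an isometry and the annihilator $ab$ is the orthogonal projection onto $a\cK$. Identify $\cK$ with $a\cK$. Then \eqref{prescr} follows from \eqref{ab}, \eqref{AB} and Lemma \ref{vectors}(2).
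\end{proof}

\begin{remark}
\rm If $\cL_0=\cD$, the exit space is necessarily infinite-dimensional. Indeed, \eqref{prescr} gives $P_\cK\wh{L_j}=W_j\subseteq(\wh{L_j})_-$, so $P_\cK$ is an annihilator with non-zero trace. In a finite-dimensional space, however, all members of a finite distributive subspace lattice are spanned by parts of one basis, and so $I\in\cR(\cL)$.
\end{remark}

\begin{theorem}\label{strong}
For a subspace lattice $\cL$ the following are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item every realization of $\cL$ has strong density;
\item every realization of $\cL$ has $2$-point density;
\item $\cL$ is completely distributive and has no sublattice isomorphic to $\two^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (iii) is invariant under isomorphisms, so it implies (i) by Proposition \ref{posstrong}. Clearly (i) implies (ii).

Assume (ii). By Proposition \ref{dual}, $\cL$ is completely distributive. Suppose it has a sublattice $\cD$ isomorphic to $\two^3$. Then $J(\cD)$ consists of three incomparable elements. Three distinct lines in $\cK=\dC^2$ form a representation of $J(\cD)$ satisfying \eqref{noline}. Theorem \ref{compr} gives a realization of $\cL$ with the annihilator $P_\cK$, whose rank and trace equal $2$. This contradicts (ii).
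\end{proof}

\begin{corollary}
For every $m\ge3$ there is a Boolean subspace lattice with exactly $m$ atoms which does not have $2$-point density, and hence does not have strong density.
\end{corollary}

\section{Graphs of symmetric operators and ultraweak density}

By Proposition \ref{posstrong}, no annihilator of finite rank can obstruct density in a realization of $\two\times\three$. We therefore use a coupling with $\dim\cK=\infty$.

\begin{theorem}\label{ultra}
For a subspace lattice $\cL_0$ in $\cG_0$ the following are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item every realization of $\cL_0$ has ultraweak density;
\item $\cL_0$ is completely distributive and has no sublattice isomorphic to $\two\times\three$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{posultra} shows that (ii) implies (i). By Proposition \ref{dual}, (i) implies complete distributivity. It remains to disprove (i) when $\cL_0$ has a sublattice $\cD$ isomorphic to $\two\times\three$. In this case $J(\cD)=\{1,2,3\}$, with the single relation $1<2$.

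\textbf{Step 1.} \textit{A representation of $J(\cD)$.}
Let $S$ be a closed densely defined symmetric operator in a Hilbert space $\sH$ with $S\ne S^*$. In $\cK=\sH\oplus\sH$ let $W_1$ be the graph of $S$, let $W_2$ be the graph of $S^*$, and let $W_3=\{0\}\oplus\sH$. Then $W_1+W_3$ is dense. So is $W_2^\perp+W_3^\perp$, because $W_2\cap W_3=\{0\}$. Fix a unit vector $e\in W_2\ominus W_1$ and choose
\[
p_n\in W_1,\quad q_n\in W_3,\quad r_n\in W_2^\perp,\quad s_n\in W_3^\perp
\]
such that
\begin{equation}\label{approx}
\|p_n+q_n-e\|\le\eps_n,\qquad\|r_n+s_n-e\|\le\eps_n.
\end{equation}

\textbf{Step 2.} \textit{The coupling.}
Realize $\cL_0$ in $\cG=\cG_0^3$ by the subspaces $L\oplus L\oplus L$, again denoted by $L$. With the vectors of Lemma \ref{vectors} set
\[
\begin{array}{l}
A_n\xi=\big((\xi,e)h_1,\ (\xi,r_n)h_2,\ (\xi,s_n)h_3\big),\\[2mm]
B_n(f_1,f_2,f_3)=(f_1,g_1)p_n+(f_2,g_2)e+(f_3,g_3)q_n,\\[2mm]
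K(f_1,f_2,f_3)=\big(0,\ (f_1,g_1)h_2,\ 0\big).
\end{array}
\]
Then $KA_n\xi=(0,(\xi,e)h_2,0)$ and $B_nK(f_1,f_2,f_3)=(f_1,g_1)e$. So (C1) and (C2) hold, and $Z=(\cdot,e)e$. Further, $B_nL\subseteq\sum_{g_i\not\perp L}W_i$, and the $j$-th component of $A_m\xi$ vanishes for $\xi\in W_j$. Thus (C3) follows from Lemma \ref{vectors}(1), as before.

Let $L$, $\xi_n$, $\eta_n$ be as in (C4) and put $U=\{j:h_j\notin L\}$. If $j\in U$, then the $j$-th of the sequences
\[
(\xi_n,e),\quad(\xi_n,r_n),\quad(\xi_n,s_n)
\]
is negligible. If $j\notin U$, then $P_Lg_j\ne0$, and the $j$-th of the sequences
\[
(p_n,\eta_n),\quad(e,\eta_n),\quad(q_n,\eta_n)
\]
is negligible. We claim that one of the two bounded factors of
\[
(Z\xi_n,\eta_n)=(\xi_n,e)(e,\eta_n)
\]
is negligible. This is immediate if $1\in U$ or $2\notin U$. Otherwise $U=\{2,3\}$ or $U=\{2\}$. By \eqref{approx}, $(\xi_n,e)$ is negligible in the first case and $(e,\eta_n)$ is negligible in the second. So (C4) holds.

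Theorem \ref{glue} now gives a realization of $\cL_0$ with an annihilator of trace $\tr Z=1$. By Proposition \ref{dual}, it does not have ultraweak density.
\end{proof}

Combining this with Proposition \ref{posstrong}, we obtain the following.

\begin{corollary}
There is a subspace lattice $\cL$ isomorphic to $\two\times\three$ such that $\cR(\cL)$ is strongly dense but not ultraweakly dense in $\Alg\cL$. In particular, the identity is a strong limit of a net in $\cR(\cL)$, but of no bounded net.
\end{corollary}

\section{Indecomposable representations and $k$-point density}

\begin{theorem}\label{kpoint}
Let $\cD$ be a finite distributive lattice and let $k\ge1$. The following are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item some realization of $\cD$ has $k$-point density and does not have $(k+1)$-point density;
\item $J=J(\cD)$ has an indecomposable representation of dimension $k+1$.
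\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{dual}, the realization has an annihilator $T$ of r.ank $k+1$ with $\tr T\ne0$. The subspaces $TL_j$ form a representation of $J$ in $\ran T$, and every $TL$ is a sum of some of them. Suppose $Q\ne0,I$ is an idempotent endomorphism. By \eqref{split}, $QT$ and $(I-Q)T$ are annihilators of rank at most $k$. Then $\tr T=0$, a contradiction.

(ii)$\Rightarrow$(i). Let $(W_j)$ be an indecomposable representation in $\cK$, $\dim\cK=k+1$. It satisfies \eqref{noline}. By Birkhoff's representation theorem we may identify $\cD$ with the lattice $\cL_0$ of coordinate subspaces of $\dC^J$ indexed by the downward closed subsets of $J$. Let $A,B,K$ and $\wh\cL$ be as in the proof of Theorem \ref{compr}, and keep the norm \eqref{norm}. The annihilator $ab$ has rank and trace $k+1$. So $\wh\cL$ does not have $(k+1)$-point density.

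Let $T$ be an annihilator of $\wh\cL$ of rank at most $k$. We prove that $\tr T=0$.

\textbf{Step 1.} \textit{The trace as a boundary term.}
The space $\cG$ is finite-dimensional, and all $L\in\cL$ are spanned by parts of one basis of it. Let $Q$ be the map on sequences which keeps one coordinate of one entry and deletes the rest. Then $\Sigma Q\Sigma^{-1}$ is a bounded rank one operator in $\cH$, and it maps every $L^{\max}$ into $L^{\min}$. Hence $\Sigma E_n\Sigma^{-1}\in\cR(\wh\cL)$, and \eqref{green} yields
\[
\tr(TE_n)=\tr(K\pi_nT\iota_n).
\]
Put $X_n=4^n\alpha_nT\beta_n$, an operator in $\cK$. By Lemma \ref{factor},
\begin{equation}\label{Xn}
\pi_nT\iota_n-AX_nB\quad\mbox{is negligible}.
\end{equation}
Since $BKA=I$, we conclude that $\tr T=\lim_n\tr X_n$.

\textbf{Step 2.} \textit{The operators $X_n$ are close to endomorphisms.}
By \eqref{inout}, $\pi_nT\iota_n$ maps $L_j$ into $(L_j)_-=L_j^\flat$. Consider the linear map
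\[
\Phi:X\mapsto\big(P_{(L_j^\flat)^\perp}AXBP_{L_j}\big)_{j\in J}
\]
on the finite-dimensional space of operators in $\cK$. By \eqref{Xn}, $\Phi(X_n)$ is negligible. From \eqref{AB} and Lemma \ref{vectors}(2) we get
\[
BL_j=W_j=A^{-1}\{L_j^\flat\}.
\]
Thus $\ker\Phi$ is the set of endomorphisms of $(W_j)$. So there are endomorphisms $X_n'$ such that $X_n-X_n'$ is negligible.

\textbf{Step 3.} \textit{The rank.}
By indecomposability, $X_n'$ has a single eigenvalue $\lambda_n$. The rank of $X_n$ is at most $k$, so $\det X_n=0$. Since $\|X_n\|\le4^n\|T\|$, the sequence
\[
\lambda_n^{k+1}=\det X_n'-\det X_n
\]
is negligible. Hence $\tr X_n'=(k+1)\lambda_n\to0$, and $\tr T=0$.
\end{proof}

An indecomposable triple of subspaces of a finite-dimensional space has dimension one or two (see the list in \cite[Section 1]{EW}). Indecomposable quadruples exist in every dimension \cite{GP}. Theorem \ref{kpoint} therefore gives the following.

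\begin{corollary}
\begin{enumerate}
\item A Boolean subspace lattice with three atoms has strong density if and only if it has $2$-point density.
\item For every $k\ge1$ there is a Boolean subspace lattice with four atoms which has $k$-point density and does not have $(k+1)$-point density.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ALL} S.~Argyros, M.~Lambrou, W.E.~Longstaff, \textit{Atomic Boolean subspace lattices and applications to the theory of bases}, Mem. Amer. Math. Soc. \textbf{91} (1991), no.~445.

\bibitem{Arl} Yu.M.~Arlinski\u{\i}, \textit{Compressions of selfadjoint and maximal dissipative extensions of non-densely defined symmetric operators}, arXiv preprint, September 2024.

\bibitem{AS} E.A.~Azoff, H.A.~Shehada, \textit{Algebras generated by mutually orthogonal idempotent operators}, J. Operator Theory \textbf{29} (1993), 249--267.

\bibitem{Dav} K.R.~Davidson, \textit{Nest algebras}, Pitman Res. Notes Math. Ser. \textbf{191}, Longman, Harlow, 1988.

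\bibitem{EW} M.~Enomoto, Y.~Watatani, \textit{Relative position of three subspaces in a Hilbert space}, arXiv:1407.6852.

\bibitem{Erdos} J.A.~Erdos, \textit{Operators of finite rank in nest algebras}, J. London Math. Soc. \textbf{43} (1968), 391--397.

\bibitem{GP} I.M.~Gelfand, V.A.~Ponomarev, \textit{Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, Colloq. Math. Soc. J\'anos Bolyai \textbf{5} (1972), 163--237.

\bibitem{KLP} A.~Katavolos, M.S.~Lambrou, M.~Papadakis, \textit{On some algebras diagonalized by $M$-bases of $\ell^2$}, Integral Equations Operator Theory \textbf{17} (1993), 68--94.

\bibitem{Lam} M.S.~Lambrou, \textit{Approximants, commutants and double commutants in normed algebras}, J. London Math. Soc. (2) \textbf{25} (1982), 499--512.

\bibitem{LW} D.R.~Larson, W.R.~Wogen, \textit{Reflexivity properties of $T\oplus0$}, J. Funct. Anal. \textbf{92} (1990), 448--467.

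\bibitem{LL} C.~Laurie, W.E.~Longstaff, \textit{A note on rank-one operators in reflexive algebras}, Proc. Amer. Math. Soc. \textbf{89} (1983), 293--297.

\bibitem{Lon75} W.E.~Longstaff, \textit{Strongly reflexive lattices}, J. London Math. Soc. (2) \textbf{11} (1975), 491--498.

\bibitem{Lon76} W.E.~Longstaff, \textit{Operators of rank one in reflexive algebras}, Canad. J. Math. \textbf{28} (1976), 19--23.

\bibitem{Lon89} W.E.~Longstaff, \textit{Some problems concerning reflexive operator algebras}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{21} (1989).

\bibitem{Pap} M.~Papadakis, \textit{On hyperreflexivity and rank one density for non-CSL algebras}, Studia Math. \textbf{98} (1991), 11--17.

\bibitem{Pysh} A.~Pyshkin, \textit{On $k$ point density problem for band-diagonal $M$-bases}, arXiv preprint.

\bibitem{Sten} W.~Stenger, \textit{On the projection of a selfadjoint operator}, Bull. Amer. Math. Soc. \textbf{74} (1968), 369--372.

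\end{thebibliography}
\end{document}
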